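# The monoclinic phase of PZT from Zr/Ti disorder: exact results in sixth-order Landau-Devonshire theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homogeneous sixth-order Devonshire potential has no monoclinic phase. Phenomenological theories of PZT therefore postulate a second instability or terms of higher order. This work proves that fluctuations of the Zr/Ti ratio can produce the phase from the sixth-order potential alone. With short-range forces and disorder of any strength, the only polar ground states are tetragonal, rhombohedral and monoclinic of the observed type $M_A$. For a weakly disordered alloy, the effective potential is derived in the thermodynamic limit with depolarization and elastic forces included. In an isotropic medium this gives the eighth-order coefficient, a necessary and sufficient condition for the $M_A$ phase, its width, and a bound of $45^\circ$ on the tilt of the polarization.

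---

PbZr$_{1-x}$Ti$_x$O$_3$ (PZT) is the most widely used piezoelectric ceramic. Its best compositions lie near the morphotropic phase boundary (MPB), where the rhombohedral (R) phase gives way to the tetragonal (T) phase [1]. The sixth-order Landau-Devonshire theory of Haun *et al.* [2] accounts for both phases and predicts a direct transition between them.

Noheda *et al.* [3] discovered that a narrow monoclinic phase intervenes at low temperatures. It is now called $M_A$, and its polarization lies along $[uuv]$ with $0<u<v$. Souza Filho *et al.* [4] detected the transition by Raman scattering and found that the sixth-order potential does not stabilize this phase. They added the monoclinic angle as a further order parameter, with a transition temperature taken from experiment. Vanderbilt and Cohen [5] then showed that an eighth-order potential admits three monoclinic phases, $M_A$, $M_B$ and $M_C$, and Sergienko *et al.* [6] treated the twelfth-order potential. In these theories the new coefficients are free parameters. Vanderbilt and Cohen suggested that averaging over chemical disorder might generate them, but did not calculate the effect.

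Other approaches do not supply these coefficients. Atomistic simulations of the alloy reproduce the $M_A$ phase [7], and random-field spin models have been proposed for disordered perovskites [8]. Monoclinic distortions have also been attributed to fine twinning [9] and, in sixth-order simulations, to the fields of domain structures [10]. In magnetism, it is known from perturbation theory that a spatially fluctuating coupling generates a coupling of higher order. This mechanism is due to Slonczewski [11]. It was applied to canted films by Dieny and Vedyayev [12], and a related calculation for random easy axes is given in Ref. [13].

The aim of this work is to carry that mechanism over to the MPB and to establish its consequences rigorously. We obtain three results, labeled (I)–(III). The first two hold for disorder of any strength. The third is a weak-disorder limit that includes the long-range forces.

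We begin with the sixth-order potential, written in the invariants

$$J_1=P_1^2+P_2^2+P_3^2,\qquad J_2=P_1^2P_2^2+P_1^2P_3^2+P_2^2P_3^2,\qquad J_3=P_1^2P_2^2P_3^2 .$$

In the notation of Refs. [2,4] it reads

$$W=\alpha_1J_1+\alpha_{11}J_1^2+\alpha_{111}J_1^3+(\alpha_{12}-2\alpha_{11})J_2+(\alpha_{112}-3\alpha_{111})J_1J_2+\gamma J_3, \tag{1}$$

where $\gamma=3\alpha_{111}-3\alpha_{112}+\alpha_{123}$. The coefficients fitted in Ref. [2] give $\gamma<0$ near the MPB.

Every coefficient may now be a bounded function of position, through the local composition. The sixth-order part is assumed uniformly positive. The free energy per unit volume is

$$F[P]=\Big\langle \tfrac D2|\nabla P|^2+W(r,P)\Big\rangle,\qquad D>0, \tag{2}$$

where $\langle\cdot\rangle$ is the average over a periodic cube of side $L$. A ground state is a global minimizer among fields with square-integrable gradient.

First, let us determine which symmetries a ground state can have. For a unit vector $m$, put $g_4=J_2(m)$ and $g_6=J_3(m)$. Since the $m_i^2$ sum to one, we can write

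$$m_i^2=\tfrac13\big[1+2t\cos(\varphi+2\pi i/3)\big],\qquad 0\le t\le1 .$$

Then

$$g_4=\frac{1-t^2}{3},\qquad g_6=\frac{1-3t^2+2t^3\cos3\varphi}{27}. \tag{3}$$

The T axes have $t=1$, the R axes have $t=0$, and the $M_A$ arcs joining them have $\cos3\varphi=1$. The gradient of $g_4$ along the unit sphere satisfies

$$|\nabla_Sg_4|^2=4(g_4+3g_6-4g_4^2)=\tfrac89\,t^2(1+t\cos3\varphi-2t^2). \tag{4}$$

Let $m^*$ be the point with the same $t$ on the arc from $[001]$ to $[111]$:

$$m^*=\Big(\frac{\sin\theta}{\sqrt2},\frac{\sin\theta}{\sqrt2},\cos\theta\Big),\qquad \cos^2\theta=\frac{1+2t}{3}. \tag{5}$$

For $P=|P|m$, define $P^*=|P|m^*$.

*(I) If $\gamma(r)\le0$, then $F[P^*]\le F[P]$ for every field $P$. If $\gamma<0$ everywhere, each nonzero ground state has one of the following forms throughout the sample, up to a single cubic operation:*

$$\text{T: } 0=P_1=P_2<P_3,\qquad \text{R: } 0<P_1=P_2=P_3,\qquad M_A\text{: } 0<P_1=P_2<P_3 .$$

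To prove this, note that the map $P\mapsto P^*$ preserves $J_1$ and $J_2$. By Eq. (3) it does not decrease $J_3$, so it does not increase $W$.

The same map also does not increase the gradient energy. For $0<t<1$, Eqs. (3)–(5) give

$$|\nabla_St|^2=2(1+t\cos3\varphi-2t^2),\qquad |\nabla_S\theta|^2=\frac{1+t\cos3\varphi-2t^2}{1+t-2t^2}\le1. \tag{6}$$

The function $\theta(m)$ is continuous, and only finitely many points are excluded in Eq. (6). Hence $m\mapsto m^*$ does not increase the angle between any two vectors. By the law of cosines, $P\mapsto P^*$ does not increase distances. Therefore $|\nabla P^*|\le|\nabla P|$, which proves the inequality.

If $P$ is a ground state, so is $P^*$. It is bounded, because projection onto a large ball would otherwise lower $F$. It solves $D\nabla^2P_i^*=\partial W/\partial P_i$, and so it is continuously differentiable.

By cubic symmetry, the polynomial $\partial W/\partial P_1$ is divisible by $P_1$, and $\partial W/\partial P_3-\partial W/\partial P_1$ is divisible by $P_3-P_1$. Thus each of the nonnegative functions $P_1^*$ and $P_3^*-P_1^*$ solves an equation $\nabla^2y=c(r)y$ with bounded $c$. The strong maximum principle [14] states that such a function is either positive everywhere or identically zero. This gives the three forms for $P^*$.

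Finally, when $\gamma<0$, the equality $F[P]=F[P^*]$ forces $J_3(P)=J_3(P^*)$ almost everywhere. So $P(r)$ is a cubic image of $P^*(r)$. The range of $P^*$ is a compact subset of the T ray, the R ray or the open $M_A$ sector, and the distinct cubic images of each of these sets are disjoint. A field with square-integrable gradient cannot jump between disjoint compact sets. Hence one cubic operation serves for the whole sample, and (I) follows.

In the third case the macroscopic polarization $\langle P\rangle$ is itself of type $M_A$, so the state is a single monoclinic domain. No arrangement of Zr and Ti can give this model an orthorhombic, $M_B$, $M_C$ or triclinic ground state.

Next, let us show that the $M_A$ case occurs. Following Ref. [5], we fix the amplitude, taking $|P|=1$, and let the fourth-order anisotropy fluctuate:

$$F[m]=\Big\langle\tfrac D2|\nabla m|^2+[K+\eta(r)]\,g_4-b\,g_6\Big\rangle. \tag{7}$$

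Here $b=-\gamma>0$ is constant, and $\eta$ is bounded, has zero mean and is not identically zero. For $\eta=0$ there would be a direct transition from R to T at $K=b/9$.

Let $-\Lambda$ and $-\Lambda'$ be the lowest eigenvalues of $-\frac D2\nabla^2+\eta$ and $-\frac{2D}3\nabla^2-\eta$. Both $\Lambda$ and $\Lambda'$ are positive, because a constant function has zero expectation value and is not an eigenfunction.

*(II) Every ground state of Eq. (7) is T for $K>\Lambda+b/9$, is R for $K<-\Lambda'$, and is $M_A$ for*

$$b/9<K<\Lambda . \tag{8}$$

The proof of (I) applies to Eq. (7). One uses the equation $D\nabla^2\theta=\partial W/\partial\theta$, whose right side vanishes at both ends of the arc, and applies the maximum principle to the angular distances from those ends. We need therefore only compare energies. The T and R states have $F_T=0$ and $F_R=K/3-b/27$.

The elementary inequalities $3g_6\le g_4^2$ and $g_6\le g_4/9$ hold on the sphere. With Eq. (4), the first gives $|\nabla\sqrt{g_4}|\le|\nabla m|$. Using $\sqrt{g_4}$ as a trial function for the first operator, we get

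$$F\ge(K-\Lambda-b/9)\langle g_4\rangle .$$

Likewise, Eq. (6) gives $|\nabla t|^2\le\frac94|\nabla m|^2$, and $g_6\le1/27$. Using $t$ as a trial function for the second operator, we get

$$F-F_R\ge-\tfrac13(K+\Lambda')\langle t^2\rangle .$$

These two bounds prove the T and R statements.

In the interval (8) we have $F_R>0$. Take the tilt $\theta(r)$ to be a small multiple of the lowest eigenfunction of the first operator. Then $F=(K-\Lambda)\langle\theta^2\rangle+O(\theta^4)<0$. Neither T nor R is a ground state, so the ground state is $M_A$. This proves (II).

Any inhomogeneity therefore opens a monoclinic interval when $b<9\Lambda$. However, (II) does not give the size of the tilt, and Eq. (2) omits the depolarization and elastic fields of a nonuniform polarization. We now address both points for a random alloy, and allow the amplitude to vary.

Let the B sites $r_j$, with spacing $a_0$, carry independent variables $s_j$ equal to $1$ (Ti) with probability $x$ and to $0$ (Zr) otherwise. The local composition fluctuation and its structure factor are

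$$\xi(r)=\sum_j(s_j-x)\,w(r-r_j),\qquad S(k)=x(1-x)|\hat w(k)|^2/a_0^3 .$$

Here $w\neq0$ is a bounded radial function of finite range, which may be long compared with $a_0$. The Fourier coefficients $\xi_k=\langle\xi e^{-ik\cdot r}\rangle$ have mean square $S(k)/L^3$.

Near the MPB the mean anisotropy is small. We accordingly write the sixth-order potential as

$$W=\tfrac12\omega(P)^2+\epsilon\,\xi(r)V(P)+\epsilon^2U(P),\qquad \omega=(J_1-1)\sqrt{\mu_0+\mu_1J_1}, \tag{9}$$

with $\mu_0>0$ and $\mu_1\ge0$. The functions $V$ and $U$ are arbitrary cubic invariants of degree at most six. The spontaneous polarization is the unit of $P$, and we consider fields with $|P|\le2$. The stiffness of the amplitude is $\rho=4(\mu_0+\mu_1)$.

In a short-circuited, stress-free crystal, eliminating the electric field and the elastic displacement [15] adds to Eq. (2) the term

$$F_{\rm lr}=\frac12\sum_{k\ne0}\Big[d\,|\hat k\cdot P_k|^2+(P\otimes P)_k^\dagger\,B(\hat k)\,(P\otimes P)_k\Big]. \tag{10}$$

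Here $d\ge0$, and the elastic kernel $B$ is real, symmetric, even, smooth and nonnegative. Neither is assumed small.

Collect $\Phi(P)=(P,\,P\otimes P,\,\omega)$ into one vector, and write $(X,Y)=\langle X\cdot Y\rangle$. The part of $F$ that is independent of $\epsilon$ is then $F_0=\frac12(\Phi,Q\Phi)$. The operator $Q$ multiplies Fourier coefficients by a nonnegative block-diagonal matrix $Q(k)$, whose blocks are $Dk^2+d\,\hat k\hat k$, $B(\hat k)$ and $1$. The first two blocks are zero at $k=0$.

Let $A(n)$ be the Jacobian of $\Phi$ at $P=n$, and define

$$H(n,k)=A^TQ(k)A\ \ge\ Dk^2,\qquad \chi(n)=\int\!\frac{d^3k}{(2\pi)^3}\,S(k)\,H(n,k)^{-1},$$

$$G(n)=U(n)-\tfrac12\,\nabla V(n)\cdot\chi(n)\,\nabla V(n). \tag{11}$$

The integral converges because $S/k^2$ is integrable in three dimensions. Let $G_0$ be the minimum of $G$ on the unit sphere, and let $\mathcal M$ be the set where it is attained.

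*(III) For every $\zeta>0$ there is an $\epsilon_0>0$ with the following property. For each fixed $0<\epsilon<\epsilon_0$, with probability tending to one as $L\to\infty$, every ground state satisfies*

$$|\epsilon^{-2}F-G_0|<\zeta,\qquad \langle\operatorname{dist}(P,\mathcal M)\rangle<\zeta . \tag{12}$$

The volume goes to infinity before $\epsilon$ goes to zero. We therefore cannot assume that $P$ stays near one direction, and ordinary perturbation theory does not suffice. Instead we derive matching upper and lower bounds.

Two probabilistic facts are needed. As $L\to\infty$, we have $\langle\xi\rangle\to0$, so we may assume $|\langle\xi\rangle|\le\epsilon^2$. Also, for any $g$ that is continuous away from $k=0$ and obeys $|g|\le C/k^2$,

$$\sum_{k\ne0}g(k)|\xi_k|^2\ \to\ \int\!\frac{d^3k}{(2\pi)^3}\,g(k)S(k)\qquad\text{in probability}. \tag{13}$$

For smooth $g$ supported in a shell, this is the law of large numbers. The remainder has small expectation because $S/k^2$ is integrable.

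Choose a smooth even cutoff $0\le h(k)\le1$ that vanishes near $k=0$ and at large $k$. Let $\xi_h$ have Fourier coefficients $h\xi_k$, and set

$$u(n,r)=-\sum_kh(k)\,H(n,k)^{-1}\nabla V(n)\,\xi_k\,e^{ik\cdot r}. \tag{14}$$

This is the convolution of the bounded field $\xi$ with a smooth, rapidly decaying kernel. So $u$ and its derivatives in $n$ and $r$ are bounded. Below, the constants in $O(\cdot)$ may depend on the cutoffs, but not on $L$ or $\epsilon$.

For the upper bound, take $n\in\mathcal M$ and the trial field $P=n+\epsilon u(n,r)$. Since $Q\Phi(n)=0$, Taylor expansion gives

$$F=\epsilon^2\Big[U(n)-\sum_k\big(h-\tfrac12h^2\big)|\xi_k|^2\,\nabla V\cdot H^{-1}\nabla V\Big]+O(\epsilon^3). \tag{15}$$

By Eq. (13), the bracket approaches $G_0$ as $L\to\infty$ and then $h\to1$.

For the lower bound, let $P$ be a ground state. Write $\|\nabla P\|^2=\langle|\nabla P|^2\rangle$ and $\|X\|_{-1}^2=\sum_{k\ne0}|X_k|^2/k^2$. The Schwarz inequality gives

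$$|\langle XV(P)\rangle|\le C|\langle X\rangle|+C\|X\|_{-1}\|\nabla P\|. \tag{16}$$

Apply this with $X=\xi$, and compare $F[P]$ with the energy of a constant unit vector. We find

$$\|\nabla P\|^2+\langle\omega^2\rangle\le C_0\epsilon^2, \tag{17}$$

where $C_0$ does not involve the cutoff.

Take a second cutoff $\tilde h$ of the same kind, equal to one on the support of $h$, and put $\tilde Q=\tilde hQ$. Define $\psi(n,r)=A(n)u(n,r)$ and $\Psi(r)=\psi(P(r),r)$. Since $Q\ge\tilde Q\ge0$, completing the square gives

$$F_0\ge\epsilon\,(\Psi,\tilde Q\Phi)-\tfrac12\epsilon^2(\Psi,\tilde Q\Psi). \tag{18}$$

Both terms are evaluated by freezing the first argument of $\psi$. For a rapidly decaying kernel $N$, replace $(N*\Psi)(r)$ by $[N*\psi(n,\cdot)](r)$ taken at $n=P(r)$. The error is at most

$$C\int|N(y)|\,|P(r-y)-P(r)|\,d^3y .$$

Its root mean square is $O(\|\nabla P\|)=O(\epsilon)$.

For the first term of Eq. (18), write $\tilde Q=\sum_jN_j\partial_j$ with $N_j(k)=-ik_j\tilde Q/k^2$. Then

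$$(\Psi,\tilde Q\Phi)=\sum_j\big(N_j^\dagger\Psi,\;A(P)\,\partial_jP\big).$$

Freezing costs only $O(\epsilon^2)$ here, because the second factor is itself $O(\epsilon)$ in root mean square. By Eq. (14),

$$A(n)^TN_j^\dagger\psi(n,\cdot)=v_j\,\nabla V(n),$$

where $v_j$ has Fourier coefficients $-ik_jh\xi_k/k^2$. Since $\sum_j\partial_jv_j=\xi_h$, integration by parts yields

$$(\Psi,\tilde Q\Phi)=\sum_j\big\langle v_j\,\partial_j[V(P)]\big\rangle+O(\epsilon^2)=-\langle\xi_hV(P)\rangle+O(\epsilon^2). \tag{19}$$

For the second term, freezing gives $(\Psi,\tilde Q\Psi)=\langle q(P(r),r)\rangle+O(\epsilon)$, where $q(n,\cdot)=\psi(n,\cdot)\cdot\tilde Q\psi(n,\cdot)$. Let $q_\ell(n,r)$ be the average of $q(n,\cdot)$ over a cube of side $\ell$ centered at $r$. The function $q$ is Lipschitz in $n$, so shifting the integration variable gives

$$\langle q(P(r),r)\rangle=\langle q_\ell(P(r),r)\rangle+O(\ell\epsilon).$$

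Now $q$ is bounded and depends on distant $s_j$ only through rapidly decaying kernels. The law of large numbers, applied on a finite net of values of $n$, shows that $\langle\sup_n|q_\ell-\bar q|\rangle\to0$ in probability as $L\to\infty$ and then $\ell\to\infty$. The limit is

$$\bar q(n)=\int\!\frac{d^3k}{(2\pi)^3}\,h^2S\;\nabla V\cdot H^{-1}\nabla V\ \le\ \nabla V\cdot\chi\nabla V .$$

We insert these results into Eq. (18) and add the terms in $V$ and $U$. Equation (19) cancels the part $\xi_h$ of the disorder. Equations (16) and (17) bound the rest, so that

$$\epsilon^{-2}F\ge\langle G(P)\rangle-C_1\|\xi-\xi_h\|_{-1}-\tfrac12\big\langle\sup_n|q_\ell-\bar q|\big\rangle-O(\ell\epsilon), \tag{20}$$

with $C_1$ independent of the cutoffs. The three errors are made as small as we wish by choosing, in this order, $h$ close to one, $\ell$ large, $\epsilon$ small and $L$ large.

Equation (17) forces $|P|\to1$ in mean square, and $G$ is continuous. Thus Eqs. (15) and (20) give the first inequality in (12). They also show that $\langle G(P)\rangle$ approaches $G_0$. Since $G$ exceeds $G_0$ by a fixed amount on the part of the sphere outside any neighborhood of $\mathcal M$, the second inequality follows. This proves (III).

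Let us now extract the phase diagram. Take

$$V=V_0(J_1)+J_2,$$

which allows $\alpha_1$, $\alpha_{11}$ and $\alpha_{12}$ to fluctuate. On the sphere, write $U=Kg_4-bg_6$ up to a constant, with $b\ge0$.

Suppose first that the elasticity and the electrostriction are isotropic. Then $H$ is covariant under rotations. Since $S$ is radial, we have $\chi=\chi_\perp(1-nn)+\chi_\parallel\,nn$ with two positive constants. The tangential part of $\nabla V$ is $\nabla_Sg_4$, and its radial part is $\nu+4g_4$, where $\nu=2V_0'(1)$. Equations (4) and (11) give, up to a constant,

$$G=a_4g_4-a_6g_6+a_8g_4^2, \tag{21}$$

$$a_4=K-2\chi_\perp-4\nu\chi_\parallel,\qquad a_6=b+6\chi_\perp,\qquad a_8=8(\chi_\perp-\chi_\parallel).$$

This is an eighth-order potential whose coefficients are now determined. Vanderbilt and Cohen chose the invariant $f_8=48g_4^2-12g_4-36g_6$ because it vanishes on the symmetry axes. Equation (4) shows that $f_8=-3|\nabla_Sg_4|^2$. For a rigid amplitude ($\chi_\parallel=0$), the disorder therefore adds exactly $\chi_\perp f_8/6$ to the potential. The long-range forces change the size of this term, but not its form or sign.

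Since $a_6>0$, Eq. (3) places all minima of $G$ on the arc (5) and its images. On the arc,

$$G-G_R=\frac{t^2}{9}\Big[a_6-3a_4-2a_8-\tfrac23a_6t+a_8t^2\Big]. \tag{22}$$

At a stationary point with $0<t<1$, this equals $t^3(a_6-3a_8t)/27$. If $a_6\ge3a_8$, such a point lies above R and there is no monoclinic phase.

If $a_6<3a_8$, define

$$t_*=\frac{a_6}{3a_8}<1,\qquad z=(1-t_*)(2-t_*)+\frac{3a_4}{a_8}.$$

Equation (22) becomes $a_8t^2[(t-t_*)^2-z]/9$. For $z<0$ the minimum is R. For $z>0$ it lies at the larger root of

$$(t-t_*)(2t-t_*)=z, \tag{23}$$

until that root reaches the T axis $t=1$, which happens at $a_4=0$. Hence the $M_A$ phase appears for some $K$ if and only if

$$b<18\chi_\perp-24\chi_\parallel, \tag{24}$$

and it then occupies the interval

$$-\tfrac13a_8(1-t_*)(2-t_*)<a_4<0. \tag{25}$$

As in Ref. [5], the transition to T is continuous and the transition to R is of first order. The disorder adds a restriction that a general eighth-order potential does not obey. In the monoclinic phase,

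$$t\ge t_*=\frac{b+6\chi_\perp}{24(\chi_\perp-\chi_\parallel)}\ge\frac14 .$$

By Eq. (5), the polarization is never more than $45^\circ$ from $[001]$. It must jump by at least $9.7^\circ$ on entering the R phase.

Condition (24) can be met however strong the long-range forces are. Since $H\ge\rho\,nn$, we have $n\cdot H^{-1}n\le1/\rho$, and so $\chi_\parallel=O(1/\rho)$. For a unit vector $e\perp n$, we have $e\cdot H^{-1}e\ge1/(e\cdot He)$, and the right side does not involve $\rho$. Thus $\chi_\perp$ stays above a positive constant, and (24) holds for large $\rho$ and small $b$.

The same two bounds apply to an elastically anisotropic crystal. There they give

$$G=U-\tfrac12\nabla_Sg_4\cdot\chi\nabla_Sg_4+O(\rho^{-1/2}).$$

The middle term vanishes on the tetragonal, orthorhombic and rhombohedral axes. Elsewhere it is negative, uniformly in $\rho$. For large $\rho$ and small $|K|$ and $b$, the polarization therefore leaves all the symmetry axes, although we have not determined its type in this case.

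Without long-range forces the two constants are explicit:

$$\chi_\perp=\int\!\frac{d^3k}{(2\pi)^3}\frac{S(k)}{Dk^2},\qquad \chi_\parallel=\int\!\frac{d^3k}{(2\pi)^3}\frac{S(k)}{Dk^2+\rho}. \tag{26}$$

The right side of (24) increases from $-6\chi_\perp$ to $18\chi_\perp$ as $\rho$ goes from zero to infinity. Restoring the spontaneous polarization $P_s$ multiplies both sides of (24) by $P_s^6$. So if only $\alpha_1$ depends on temperature, the condition depends on temperature only through $\rho$, which vanishes at a continuous Curie point. For $b<18\chi_\perp$, the $M_A$ interval then narrows on heating and closes at a T–$M_A$–R triple point below the Curie temperature. This agrees qualitatively with the wedge observed in PZT [3].

These results concern minima of a Landau functional. They omit thermal fluctuations, oxygen octahedra rotations, local random fields and the chemical size mismatch. Result (III) assumes weak disorder and weak anisotropy, and it does not determine the domain pattern. Whether real PZT satisfies (24) depends on its gradient coefficient and chemical correlations, which we have not fitted.

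In conclusion, the sixth-order Landau-Devonshire theory supports a monoclinic phase once its coefficients follow the local Zr/Ti ratio, with no second instability and no added higher-order term. With short-range forces and $\gamma<0$, the only possible low-symmetry ground state is $M_A$, at any disorder strength. For weak disorder, including long-range forces, the ground states are governed by the effective potential (11). In an isotropic medium it fixes the eighth-order coefficient left free in earlier theories, together with the threshold (24) and width (25) of the monoclinic region.

---

[1] B. Jaffe, W. R. Cook and H. Jaffe, *Piezoelectric Ceramics* (Academic Press, London, 1971).

[2] M. J. Haun, E. Furman, S. J. Jang and L. E. Cross, Ferroelectrics **99**, 13 (1989), and the companion papers in that volume.

[3] B. Noheda *et al.*, Appl. Phys. Lett. **74**, 2059 (1999); Phys. Rev. B **63**, 014103 (2001).

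[4] A. G. Souza Filho, K. C. V. Lima, A. P. Ayala, I. Guedes, P. T. C. Freire, J. Mendes Filho, E. B. Araújo and J. A. Eiras, *The monoclinic phase of PZT ceramics: Raman and phenomenological theory studies*, arXiv preprint (September 1999).

[5] D. Vanderbilt and M. H. Cohen, Phys. Rev. B **63**, 094108 (2001).

[6] I. A. Sergienko, Yu. M. Gufan and S. Urazhdin, Phys. Rev. B **65**, 144104 (2002).

[7] L. Bellaiche, A. García and D. Vanderbilt, Phys. Rev. Lett. **84**, 5427 (2000).

[8] R. Fisch, arXiv:cond-mat/0209644; Y. S. Teh, J. Li and K. Bhattacharya, arXiv:2011.00752.

[9] Y. M. Jin, Y. U. Wang, A. G. Khachaturyan, J. F. Li and D. Viehland, Phys. Rev. Lett. **91**, 197601 (2003).

[10] X. Q. Ke, D. Wang, X. Ren and Y. Wang, Phys. Rev. B **88**, 214105 (2013); Z. Liu *et al.*, Phys. Rev. B **94**, 214117 (2016).

[11] J. C. Slonczewski, Phys. Rev. Lett. **67**, 3172 (1991).

[12] B. Dieny and A. Vedyayev, Europhys. Lett. **25**, 723 (1994).

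[13] A. A. Berzin, A. I. Morosov and A. S. Sigov, arXiv:1611.07948.

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Chaps. 8 and 9.

[15] A. G. Khachaturyan, *Theory of Structural Transformations in Solids* (Wiley, New York, 1983).
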